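\documentclass[11pt,a4paper]{scrartcl}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,dsfont,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathds{1}}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\Plim}{\mathop{\mathbb{P}\text{-}\lim}\limits}
\DeclareMathOperator{\Si}{Si}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sinc}{sinc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

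\title{Necessary and Sufficient Conditions for the Spectral Representation of Multivariate L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sample paths of a L\'evy process $L$ are shown to be everywhere convergent Fourier--Stieltjes integrals if and only if $\|L_1\|\log\log(e^e\vee\|L_1\|)$ is integrable. The canonical spectral random content exists exactly when the first moment is finite, and it then represents $L$ in probability without any summation method.

For heavier tails, exact conditions are obtained for Fej\'er summability, for Riesz summability and for the existence of any compactly supported summation method. Every positive index of regular variation is covered. If the spectral noise may depend nonlinearly on $L$, then every L\'evy process has a representation in probability. An application to multivariate CARMA processes is given.
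\end{abstract}

\noindent\emph{Keywords:} CARMA process, L\'evy process, random content, random Fourier series, spectral representation, summability

\section{Introduction}
L\'evy-driven continuous time autoregressive moving average (CARMA) processes are standard models for irregularly sampled and high frequency data (see \cite{Br,BL}). In applications such as electricity prices \cite{GKM} their tails are too heavy for second order theory. Their description in the frequency domain rests on a representation
\begin{equation}\label{rep}
 L_t=\int_{-\infty}^\infty\frac{e^{it\mu}-1}{i\mu}\,M(d\mu)
\end{equation}
of the driving process.

If $L$ is centered and square integrable, $M$ is a random orthogonal measure, and it was used in \cite{MS} to define multivariate CARMA (MCARMA) processes. For symmetric stable moving averages with index in $(1,2)$, Makagon and Mandrekar \cite{MM} excluded a $\sigma$-additive spectral noise, whereas Cambanis and Houdr\'e \cite{CH} obtained a representation by summation. The closest result to ours is due to Fuchs and Stelzer \cite[Theorem 3.4]{FS}. For centered $L$, regularly varying with index $\alpha\in(1,2]$, they constructed a finitely additive $M$, called a random content, for which the Fej\'er means of \eqref{rep} converge in probability.

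Two other lines of work bear on the problem. When a moment of order $p>1$ is finite, unweighted spectral integrals can be treated by the $L^p$-version of Stone's theorem \cite{BGM}, and at a fixed time by transferring the Carleson--Hunt theorem as in \cite{Ca}. Almost everywhere convergence of Fourier series has recently been announced for the class $L\log L$ \cite{OA}, but it fails in $L\log\log L$ \cite{Ko}. Secondly, L\'evy noise is a tempered distribution exactly when some positive moment is finite \cite{DH}, and sufficient conditions for it to be a tempered ultradistribution are given in \cite{Be}. See also \cite{FH} for its domain of definition. These results provide a Fourier transform as a generalized function, but not pointwise inversion.

The purpose of this paper is to find the exact range of validity of \eqref{rep}. We assume neither regular variation nor symmetry. In each line of the following table the condition is both necessary and sufficient.
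\begin{center}
\begin{tabular}{lll}
\hline
Property & Finiteness of & Result\\
\hline
$M$ is $\sigma$-additive (for centered $L$) & $\E\|L_1\|^2$ & Proposition \ref{prop}\\
\eqref{rep} converges pathwise for all $t$ & $\E[\|L_1\|\log\log(e^e\vee\|L_1\|)]$ & Theorem \ref{main}\\
$M$ is a content, \eqref{rep} holds in probability & $\E\|L_1\|$ & Theorem \ref{inprob}\\
Fej\'er means exist and converge & $\E\|L_1\|^{1/2}$ & Theorem \ref{summ}\\
Riesz means of order $\delta>0$ do so & $\E\|L_1\|^{1/(1+\delta)}$ & Theorem \ref{summ}\\
some compactly supported means do so & $\int_1^\infty\sqrt{\nu(\|x\|>e^y)/y}\,dy$ & Theorem \ref{summ}\\
\hline
\end{tabular}
\end{center}
Here $\nu$ is the L\'evy measure and $M$ is given by the formula of \cite{FS}. The second line is our main result. Its necessity part holds for every locally bounded integrator, however it is chosen from the path. The iterated logarithm comes from Talagrand's theorem \cite{Ta95} on the series $\sum n^{-1}\xi_ne^{inh}$, which builds on work of Cuzick and Lai \cite{CL}. We also show, in Theorem \ref{nonlin}, that a representation in probability needs no condition at all if the noise is allowed to be a nonlinear function of $L$.

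Section 2 fixes notation and defines the spectral functional. Section 3 treats processes with finite first moment and Section 4 those without. MCARMA processes are discussed in Section 5. The appendix collects what we need on Fourier integrals and random Fourier series.

\section{Preliminaries}
\subsection{Notation}
We write $\|\cdot\|$ for Euclidean and operator norms, and $c,C$ for positive constants which may change from line to line. The ring generated by the bounded intervals $[a,b)$ is $\mathscr E(\R)$. A \emph{random content} is a finitely additive map from $\mathscr E(\R)$ to the $\CC^d$-valued random vectors. We use the mutually inverse Fourier transforms
\[
 \wt\vp(s)=\frac1{2\pi}\int e^{-i\mu s}\vp(\mu)\,d\mu,\qquad f^\flat(\mu)=\int e^{i\mu s}f(s)\,ds,
\]
and the functions
\[
 e_t(\mu)=\frac{e^{it\mu}-1}{i\mu},\qquad D_\la(s)=\frac{\sin\la s}{\pi s},\qquad\sinc x=\frac{\sin x}x,\qquad\Si(x)=\int_0^x\sinc u\,du .
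\]
If $g$ has one-sided limits, $\ov g(t)=\frac12(g(t+)+g(t-))$. The $p$-variation seminorm $V_p(g)$ is the supremum of $(\sum_j|g(t_{j+1})-g(t_j)|^p)^{1/p}$ over finite increasing sequences. For $z$ locally bounded and measurable, and $\vp$ continuous and piecewise $C^1$, we set
\begin{equation}\label{parts}
 \int_a^b\vp\,dz=\vp(b)z(b)-\vp(a)z(a)-\int_a^b\vp'(\mu)z(\mu)\,d\mu .
\end{equation}
This is the Riemann--Stieltjes integral whenever $z$ is Riemann integrable.

\subsection{L\'evy Processes and Their Spectral Functional}
Throughout, $L=(L_t)_{t\in\R}$ is a c\`adl\`ag two-sided L\'evy process in $\R^d$ with generating triplet $(\gamma,\Sigma,\nu)$. For smooth $k$, the integral of $k$ with respect to $L$ over $(a,b]$ is given pathwise by \eqref{parts}. Over the whole line we put
\[
 \int k\,dL=\Plim_{R\to\infty}\int_{-R}^Rk\,dL
\]
and say that the integral exists if this limit in probability does. It agrees with the integral of Rajput and Rosi\'nski \cite{RR} whenever the latter is defined.

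\begin{Definition}[Spectral Functional]
For an integrable scalar or matrix function $\vp$ with compact support let $M(\vp)=\int\wt\vp\,dL$, provided this exists. We write $M(A)=M(\one_A)$.
\end{Definition}
Under the hypotheses of \cite[Theorem 3.4]{FS} this is precisely the random content constructed there, together with its integral.

For $n\in\Z$ let $I_n=(n-\frac12,n+\frac12]$ and $X_n=\sup_{s\in I_n}\|L_s-L_{n-1/2}\|$. The $X_n$ are i.i.d., and by \eqref{parts}
\begin{equation}\label{block}
 \Big\|\int_Ik\,dL\Big\|\le2X_n\sup_{I_n}(|k|+|k'|)\quad\text{for every interval }I=(a,b]\subseteq I_n .
\end{equation}
Put $\Psi(r)=(1\vee r)\log\log(e^e\vee r)$. If $g=\Psi$ or $g(r)=(1\vee r)^p$, the three quantities $\E g(\|L_1\|)$, $\E g(X_0)$ and $\int_{\|x\|>1}g(\|x\|)\,\nu(dx)$ are finite or infinite together (see \cite[Theorems 25.3 and 25.18]{Sa}).

\begin{Lemma}\label{id}
\begin{enumerate}[(i)]
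\item If $Y$ is infinitely divisible with L\'evy measure $\nu_Y$, then $1-\exp\{-2\nu_Y(\|y\|>2r)\}\le4\PP(\|Y\|>r)$ for $r>0$.
\item If $k$ is continuous and $\int k\,dL$ exists, then $\int\nu(\|k(s)x\|>1)\,ds<\infty$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Let $Y'$ be an independent copy. Then $Y-Y'$ is the sum of a Poisson number $N$ of i.i.d.\ symmetric vectors of norm greater than $2r$ and an independent remainder, where $\E N=2\nu_Y(\|y\|>2r)$. On $\{N\ge1\}$ at least one of the two signs of the first vector gives the sum a norm greater than $2r$. Thus $\PP(N\ge1)\le2\PP(\|Y-Y'\|>2r)\le4\PP(\|Y\|>r)$.

(ii) The L\'evy measure of $\int_Ak\,dL$ is the image of $\one_A(s)\,ds\,\nu(dx)$ under $(s,x)\mapsto k(s)x$. For large $R_0$ the integrals over $\{R_0<|s|\le R\}$ exceed $\frac12$ in norm with probability at most $\frac18$. Apply (i) and let $R\to\infty$. The range $|s|\le R_0$ contributes a finite amount because $k$ is bounded there.
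\end{proof}

\section{L\'evy Processes with Finite First Moment}
\subsection{Spectral Representation in Probability}
We begin by showing that without a first moment neither $L$ nor any nondegenerate linear filter of it has a spectral content.

\begin{Proposition}\label{filter}
Let $g:\R\to\CC^{d\times d}$ be locally integrable and invertible on a set of positive measure. If $M(g\one_{[a,b)})$ exists for all $a<b$, then $\E\|L_1\|<\infty$.
\end{Proposition}
\begin{proof}
At each Lebesgue point $b$ of $g$ we have
\[
 se^{ibs}\int_b^{b+1/s}g(\mu)e^{-i\mu s}\,d\mu\to g(b)\int_0^1e^{-iu}\,du\quad\text{as }s\to\infty .
\]
By Egorov's theorem there are therefore $c>0$, $s_0\ge1$ and a set $E\subseteq[a,a'-1]$ of measure $\vep>0$ such that $k_b=(g\one_{[a,b)})^{\sim}$ satisfies
\[
 \|k_{b+1/s}(s)x-k_b(s)x\|\ge2c\|x\|/s,\qquad b\in E,\ s\ge s_0,\ x\in\R^d .
\]
For $s_0\le s<c\|x\|$ the set $\{b\in[a,a']:\|k_b(s)x\|>1\}$ thus has measure at least $\vep/2$. By Lemma \ref{id}, $\rho(b)=\int\nu(\|k_b(s)x\|>1)\,ds$ is finite for every $b$. Hence $\rho$ is bounded on a set $E'\subseteq[a,a']$ whose complement in $[a,a']$ has measure at most $\vep/4$. Fubini's theorem gives
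\[
 \frac\vep4\int(c\|x\|-s_0)_+\,\nu(dx)\le\int_{E'}\rho(b)\,db<\infty.\qedhere
\]
\end{proof}

The remaining results of this section can be checked coordinatewise, so we take $d=1$ in their proofs. When $\E|L_1|<\infty$ we use the decomposition
\[
 L=L^\circ+J+B
\]
into processes vanishing at zero, defined as follows. On each $I_n$, the process $J$ collects the jumps of $L$ of modulus greater than $|n|+1$. Since $\sum_n\nu(|x|>|n|+1)<\infty$, it has a.s.\ finitely many jumps. The function $B$ is deterministic and continuous, with slope $m_n=\E L_1-\int_{|x|>|n|+1}x\,\nu(dx)$ on $I_n$. The remainder $L^\circ$ has independent increments, and on $I_n$ it evolves as a centered L\'evy process with variance $v_n=\Sigma+\int_{|x|\le|n|+1}x^2\,\nu(dx)$ per unit time. By Fubini's theorem,
\begin{equation}\label{var}
 \sum_{n\in\Z}\frac{v_n}{1+n^2}\le C\Big(\Sigma+\int(x^2\wedge|x|)\,\nu(dx)\Big)<\infty .
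\end{equation}
The sequence $(m_n)$ is even and of bounded variation. Hence $B'(s)=\int\one_{\{|s|\le r\}}\,\beta(dr)$ a.e.\ for a finite signed measure $\beta$ on $(0,\infty]$ with $\beta(\{\infty\})=\E L_1$.

Suppose now that $|k(s)|\le C/(1+|s|)$ and that $\int_{-r}^rk(s)\,ds$ converges as $r\to\infty$. Then $\int k\,dL$ exists and
\begin{equation}\label{dec}
 \int k\,dL=\int k\,dL^\circ+\int k\,dJ+\int_{(0,\infty]}\Big(\int_{-r}^rk(s)\,ds\Big)\beta(dr).
\end{equation}
Indeed, the first term converges in $L^2$ by \eqref{var}, the second is a finite sum, and bounded convergence applies to the third.

Let $\mathscr V$ be the class of real functions $f$ of bounded variation which vanish at $\pm\infty$ and satisfy $\int(1+u^2)\,|df|(u)<\infty$. For such $f$ we have $f(s)=O(s^{-2})$ and $f^\flat\in C^1$.

\begin{Theorem}\label{inprob}
$M(A)$ exists for all $A\in\mathscr E(\R)$ if and only if $\E\|L_1\|<\infty$. In that case the following hold.
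\begin{enumerate}[(i)]
\item For continuous, piecewise $C^1$ functions $\vp$, the Riemann--Stieltjes sums for $\int_a^b\vp\,dM$ converge in probability to $M(\vp\one_{[a,b)})$.
\item For $f\in\mathscr V$ we have $\int f\,dL=\Plim_{\la\to\infty}\int_{-\la}^\la f^\flat\,dM$. In particular,
\[
 L_t=\Plim_{\la\to\infty}S_\la(t),\qquad\text{where}\quad S_\la(t)=\int_{-\la}^\la\frac{e^{it\mu}-1}{i\mu}\,M(d\mu),\quad t\in\R .
\]
\end{enumerate}
\end{Theorem}
\begin{proof}
Necessity is the case $g\equiv\mathrm I_d$ of Proposition \ref{filter}. Assume $\E|L_1|<\infty$.

\noindent\textbf{Step 1:} By \eqref{dec}, the process
\begin{equation}\label{Z}
 Z(\mu)=\int\frac{1-e^{-i\mu s}}{2\pi is}\,L(ds),\qquad\mu\in\R,
\end{equation}
exists, and $M([a,b))=Z(b)-Z(a)$. Denote its three parts in \eqref{dec} by $Z^\circ$, $Z^J$ and $Z^B$. The first is continuous in $L^2$, the second has smooth paths, and $Z^B(\mu)=\pi^{-1}\int\Si(\mu r)\,\beta(dr)$ differs from $\frac12\sgn(\mu)\E L_1$ by a continuous function. After summation by parts, the Riemann--Stieltjes sums for each part therefore converge to the expression \eqref{parts}, which for $Z^\circ$ is read in $L^2$.

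Let $Z_R$ be defined by \eqref{Z} with the integral restricted to $(-R,R]$. Fubini's theorem gives
\begin{equation}\label{fub}
 \int_a^b\vp\,dZ_R=\int_{-R}^R(\vp\one_{[a,b)})^{\sim}\,dL,
\end{equation}
and likewise for each part. As $R\to\infty$, we have $Z_R^\circ\to Z^\circ$ in $L^2$ locally uniformly, $Z^J_R=Z^J$ eventually, and $Z^B_R\to Z^B$ boundedly. Passing to the limit in \eqref{parts} proves (i).

\noindent\textbf{Step 2:} By (i), $\int_{-\la}^\la f^\flat\,dM=\int(D_\la*f)\,dL$. At continuity points of $f$,
\[
 |D_\la*f(s)-f(s)|=\Big|\int\Big(\frac{\Si(\la(s-u))}\pi-\frac{\sgn(s-u)}2\Big)df(u)\Big|\le C\int\frac{|df|(u)}{1+\la|s-u|}.
\]
The right-hand side tends to zero, and is at most $C/(1+|s|)$ for $\la\ge1$. So the first term of \eqref{dec} for $k=D_\la*f$ converges in $L^2$ to that for $k=f$, and the second converges a.s. For the third note that
\begin{equation}\label{drift}
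 \int_{-r}^rD_\la*f(s)\,ds=\frac1\pi\int f(u)\big(\Si(\la(r-u))+\Si(\la(r+u))\big)\,du .
\end{equation}
This is bounded by $C\|f\|_{L^1}$, tends to $\int f$ as $r\to\infty$, and tends to $\int_{-r}^rf$ as $\la\to\infty$. The first claim of (ii) follows. For the second take $f=\one_{(0,t]}$ if $t\ge0$ and $f=-\one_{(t,0]}$ if $t<0$.
\end{proof}

\subsection{Spectral Representation of the Sample Paths}
We now come to the main result. Recall that $\ov L_t=L_t$ except at the jump times.

\begin{Theorem}\label{main}
For a L\'evy process $L$ in $\R^d$ the following are equivalent.
\begin{enumerate}[(a)]
\item $\E\big[\|L_1\|\log\log(e^e\vee\|L_1\|)\big]<\infty$.
\item $M$ is a random content, and its distribution function \eqref{Z} has a version such that, almost surely, $Z(\mu)-\frac12\sgn(\mu)\E L_1$ is continuous and
\[
 \frac{L_t+L_{t-}}2=\lim_{\la\to\infty}\int_{-\la}^\la\frac{e^{it\mu}-1}{i\mu}\,dZ(\mu)\qquad\text{for all }t\in\R .
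\]
\item For all $\omega$ in a set of positive outer probability there is a locally bounded measurable $z:\R\to\CC^d$ with $\ov L_t(\omega)=\lim_{\la\to\infty}\int_{-\la}^\la e_t\,dz$ for all $t\in\R$.
\item $M$ is a random content and, for some $t\ne0$, $S_\la(t)$ converges with positive probability as $\la\to\infty$ through the rationals.
\end{enumerate}
If these hold, then almost surely any $z$ as in (c) equals $Z$ a.e.\ up to an additive constant, and
\begin{equation}\label{dom}
 \sup_{\la\ge1}\,\sup_{t\in\R}\ (1+t^2)^{-1}\Big\|\int_{-\la}^\la e_t\,dZ\Big\|<\infty .
\end{equation}
\end{Theorem}

Both necessity statements will be reduced to the next lemma.

\begin{Lemma}\label{unb}
Let $d=1$ and $\E|L_1|<\infty$, and let $I\subset(0,\infty)$ be a nondegenerate compact interval. Let $g_\la(s)$ be real and smooth in $(\la,s)$. Assume that, uniformly in $\la\in I$,
\[
 |g_\la(s)|+|g_\la'(s)|\le\frac C{1+|s|},\qquad g_\la(s)=a(\la)\frac{\sin\la(s-\theta)}s+O(s^{-2})\quad(s\to\infty),
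\]
where $\theta\in\R$ and $a$ is continuous and not identically zero on $I$. If $\sup_{\la\in I\cap\Q}|\int g_\la\,dL^\circ|<\infty$ with positive probability, then $\E\Psi(|L_1|)<\infty$.
\end{Lemma}
\begin{proof}
By Kolmogorov's zero-one law the supremum is a.s.\ finite. Let $L'$ be an independent copy of $L$ and $Y=L^\circ-(L')^\circ$. The functions $\xi_n(\la)=\int_{I_n}g_\la\,dY$ are independent symmetric elements of $C(I)$. By \eqref{block} applied to $Y$, Doob's inequality and \eqref{var}, we have $\sum_n\E\|\xi_n\|_\infty^2<\infty$. Symmetry gives
\[
 \PP\Big(\Big\|\sum_{n=1}^N\xi_n\Big\|_\infty>r\Big)\le2\PP\Big(\sup_{\la\in I\cap\Q}\Big|\int g_\la\,dY\Big|>r\Big),
\]
so that $\sup_N\E\|\sum_{n=1}^N\xi_n\|_\infty<\infty$ by Hoffmann-J\o rgensen's theorem (see the appendix).

Let $\Delta_n$ be the increment of $Y$ over $I_n$. Since $Y$ has exchangeable increments on $I_n$,
\[
 \E[\xi_n(\la)\mid\Delta_n]=\Delta_n\int_{I_n}g_\la(s)\,ds=\Delta_n\Big(a(\la)\sinc(\la/2)\frac{\sin\la(n-\theta)}n+O(n^{-2})\Big).
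\]
Moreover $\sum_{n\ge1}n^{-2}\E|\Delta_n|<\infty$ by \eqref{var}. Choose $[\la_0-2\vep,\la_0+2\vep]\subseteq I$ on which $a(\la)\sinc(\la/2)$ has no zero. Jensen's inequality yields
\[
 \E\sup_{|h|\le\vep}\Big|\sum_{n=1}^N\frac{\Delta_n}n\sin\big((\la+h)(n-\theta)\big)\Big|\le C,\qquad|\la-\la_0|\le\vep,\ N\ge1 .
\]
By the contraction principle we may multiply the $n$-th term by $e^{-i\la(n-\theta)}$. We then average over $\la$, using
\[
 \frac1{2\vep}\int_{\la_0-\vep}^{\la_0+\vep}e^{-i\la(n-\theta)}\sin\big((\la+h)(n-\theta)\big)\,d\la=\frac{e^{ih(n-\theta)}}{2i}+O(1/n),
\]
and obtain $\E\sup_{|h|\le\vep}|\sum_{n=1}^Nn^{-1}\Delta_ne^{inh}|\le C$. A second use of the contraction principle gives such a bound on every interval of length $2\vep$, and hence on $[0,2\pi]$.

By L\'evy's inequality the partial sums of $\sum n^{-1}\Delta_ne^{inh}$ are a.s.\ uniformly bounded. By Theorem \ref{rfs}(i) the series converges uniformly a.s. For all large $n$, $\Delta_n$ is the increment of $L-L'$ over $I_n$. Theorem \ref{rfs}(ii) now gives $\E\Psi(|L_1-L_1'|)<\infty$, which in terms of $\nu$ is the same condition as $\E\Psi(|L_1|)<\infty$.
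\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (b) implies (c) and (d). Steps 1 to 3 show that (a) implies (b) and \eqref{dom}. We use that $S_\la(t)=\int k_{\la,t}\,dL$ with
\[
 k_{\la,t}(s)=\int_{s-t}^sD_\la(u)\,du .
\]
Let $W_n$ be the $3$-variation seminorm of $L^\circ$ on the closure of $I_n$. L\'epingle's inequality \cite{Le} for martingales states that $\E W_n^2\le Cv_n$. Hence, by \eqref{var},
\begin{equation}\label{W}
 \sum_n\frac{\E W_n^2}{1+n^2}<\infty\qquad\text{and}\qquad\sum_n\frac{W_n}{1+n^2}<\infty\quad\text{a.s.}
\end{equation}
Note that \eqref{block} holds for $L^\circ$ with $W_n$ in place of $X_n$.

\noindent\textbf{Step 1:} We form a random Fourier series whose coefficients are the pieces of the path. Let $H$ be the complex space $L^2([-\frac12,\frac12],du+\delta_{1/2})$ and $\eta_n(u)=L^\circ_{n+u}-L^\circ_{n-1/2}$. The $\eta_n$ are independent centered elements of $H$. We claim that, almost surely,
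\[
 F_N(h)=\sum_{|n|>N}\frac{\eta_n}ne^{-inh}
\]
converges in $H$, uniformly in $h$.

It is enough to consider $n>0$, the other half being alike. For all large $n$ we have $\|\eta_n\|_H\le A_n:=\sqrt2(X_n+\sup_j|m_j|)$. The $A_n$ are i.i.d.\ with $\E\Psi(A_n)<\infty$. Let $(\vep_n)$ be independent random signs, independent of $L$. By Theorem \ref{rfs}(ii), $\sum n^{-1}\vep_nA_ne^{-inh}$ converges uniformly a.s. Conditionally on $L$ it thus converges in mean for the supremum norm, and by Lemma \ref{hilb} so does $\sum n^{-1}\vep_n\eta_ne^{-inh}$. The latter series therefore converges in probability. By \eqref{W} and Hoffmann-J\o rgensen's theorem it converges in mean. The symmetrization inequality removes the signs, and the It\^o--Nisio theorem gives the claim.

\noindent\textbf{Step 2:} Define functionals on $H$ by
\[
 \ell_\la(\eta)=e^{-i\la/2}\eta(\tfrac12)+i\la\int_{-1/2}^{1/2}e^{-i\la u}\eta(u)\,du .
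\]
Their norms are at most $1+|\la|$. By the Riemann--Lebesgue lemma, $\ell_\la/\la\to0$ as $\la\to\infty$ pointwise, and hence uniformly on compact subsets of $H$. By \eqref{parts},
\[
 G_N(\la):=\sum_{|n|>N}\frac1n\int_{I_n}e^{-i\la s}\,L^\circ(ds)=\ell_\la(F_N(\la)),
\]
and the series converges locally uniformly. Since $F_N$ is continuous and periodic, its range is compact. Consequently, almost surely,
\begin{equation}\label{small}
 \lim_{\la\to\infty}G_N(\la)/\la=0\quad\text{for every }N,\qquad\sup_N\sup_{\la\ge1}|G_N(\la)|/\la<\infty .
\end{equation}
Replacing $1/s$ by $1/n$ on $I_n$, $n\neq 0$, changes the kernel of \eqref{Z} and its derivative by $O((1+|\mu|)n^{-2})$. Thus, by \eqref{block} and \eqref{W}, $Z^\circ_{N+1/2}$ converges locally uniformly a.s. We take its limit as a continuous version of $Z^\circ$. By \eqref{fub}, on one event of probability one,
\begin{equation}\label{path}
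 \int_{-\la}^\la e_t\,dZ^\circ=\lim_{N\to\infty}\int_{-N-1/2}^{N+1/2}k_{\la,t}\,dL^\circ\qquad\text{for all }\la>0,\ t\in\R .
\end{equation}

\noindent\textbf{Step 3:} Fix a path which has these properties and is continuous at zero. Let $t\in\R$, $N\ge2|t|+1$ and $T=N+\frac12$. For $s\in I_n$ with $|n|>N$, the difference between $k_{\la,t}(s)$ and
\[
 \frac1{\pi n}\int_{s-t}^s\sin\la u\,du=\frac{\mathrm{Re}\,[(e^{i\la t}-1)e^{-i\la s}]}{\pi\la n}
\]
is bounded, together with its derivative, by $C(1+t^2)n^{-2}$ uniformly in $\la$. So the blocks with $|n|>N$ contribute to \eqref{path} at most
\begin{equation}\label{far}
 \frac{2|G_N(\la)|}{\pi\la}+C(1+t^2)\sum_{|n|>N}\frac{W_n}{n^2}
\end{equation}
in modulus. With $g=L^\circ\one_{[-T,T]}$, the remaining blocks contribute
\begin{equation}\label{near}
 \big[k_{\la,t}(s)L^\circ_s\big]_{s=-T}^{T}+D_\la*g(t)-D_\la*g(0).
\end{equation}
As $\la\to\infty$ we have $k_{\la,t}(\pm T)\to0$, so \eqref{near} tends to $\ov{L^\circ}(t)$ by Lemma \ref{young}. Letting first $\la$ and then $N$ tend to infinity, we conclude from \eqref{small} and \eqref{W} that $\int_{-\la}^\la e_t\,dZ^\circ\to\ov{L^\circ}(t)$.

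The functions $k_{\la,t}$ are uniformly bounded and tend to $\frac12(\sgn s-\sgn(s-t))$. Thus $\int k_{\la,t}\,dJ$ is bounded and tends to $\ov J_t$. By \eqref{drift} the term coming from $B$ is $O(|t|)$ and tends to $B_t$. This proves (b).

For \eqref{dom} take $N=\lceil2|t|\rceil+1$. Then \eqref{far} is $O(1+t^2)$ uniformly in $\la\ge1$. By Lemma \ref{young} and \eqref{W}, \eqref{near} is bounded by $C\sum_{|n|\le N}W_n=O(N^2)$.

\noindent\textbf{Step 4:} Assume (d). Then $\E|L_1|<\infty$ by Theorem \ref{inprob}. For some integer $j\ge1$, $S_\la(t)$ is bounded on $[j,j+1]\cap\Q$ with positive probability. The terms coming from $J$ and $B$ are bounded in $\la$, as just seen. Lemma \ref{unb} applies to $g_\la=k_{\la,t}$ with $a(\la)=2\sin(\la t/2)/(\pi\la)$ and $\theta=t/2$, and gives (a).

\noindent\textbf{Step 5:} Assume (c), and let $\zeta\in C_c^\infty(\R)$ be real. For a path as in (c), Lemma \ref{riemann} gives $z(\mu)=O(1+\mu^2)$ and
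\[
 \int\zeta(s/R)\frac{1-e^{-ibs}}{2\pi is}\,L(ds)=\int\wt\zeta(x)\big(z(b-x/R)-z(-x/R)\big)\,dx .
\]
The right-hand side is bounded for $R\ge1$ and $b\in[1,2]$. Taking real parts, we find that
\begin{equation}\label{zeta}
 \PP\Big(\sup_{j\ge0}\ \sup_{b\in[1,2]\cap\Q}\Big|\int\zeta(2^{-j}s)D_b(s)\,L(ds)\Big|<\infty\Big)>0 .
\end{equation}

First choose $\zeta$ supported in $(1,2)$ and equal to one on $[\frac43,\frac53]$. The integrals $Y_j$ in \eqref{zeta} with $b=1$ are then independent, so $\sum_j\PP(|Y_j|>r)<\infty$ for some $r$. By Lemma \ref{id}(i), $\sum_j\nu_{Y_j}(|y|>2r)<\infty$. For large $j$ the kernel of $Y_j$ has modulus at least $c2^{-j}$ on a set of measure at least $c2^j$. Hence $\sum_j2^j\nu(|x|>C2^j)<\infty$, that is, $\E|L_1|<\infty$.

Now choose $\zeta$ equal to one near zero and apply \eqref{dec}. The terms coming from $J$ and $B$ are bounded in $j$ and $b$. For $B$ this follows by partial integration, since $\Si$ is bounded. The term coming from $L^\circ$ tends to $\int D_b\,dL^\circ$ in $L^2$, and along a subsequence it does so a.s.\ for all rational $b$. So Lemma \ref{unb} applies to $g_b=D_b$ on $[1,2]$ and gives (a).

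Finally, by Lemma \ref{riemann} the path determines the tempered distribution $z'$. This is the asserted uniqueness.
\end{proof}

\subsection{Regularity of the Random Content}
Part (ii) below shows that the failure of $\sigma$-additivity known in the stable case (see \cite{MM} and \cite[Remark 4.6]{FS}) occurs whenever the variance is infinite.

\begin{Proposition}\label{prop}
Let $\E\|L_1\|<\infty$.
\begin{enumerate}[(i)]
\item If $\E\Psi(\|L_1\|)=\infty$, then $Z$ is a.s.\ unbounded on the rationals of every nonempty open interval.
\item If $\E L_1=0$, then $M$ extends to a set function on the bounded Borel sets which is $\sigma$-additive in probability if and only if $\E\|L_1\|^2<\infty$.
\end{enumerate}
\end{Proposition}
\begin{proof}
(i) This follows from Lemma \ref{unb}, because $\mathrm{Re}\,Z(b)=\frac12\int D_b\,dL$ is odd in $b$ and $Z^J$, $Z^B$ are locally bounded.

(ii) For finite variance the extension is the classical random orthogonal measure (cf.\ \cite{MS}). Conversely, a measure on a $\sigma$-algebra with values in the space of random variables has tight range \cite{Ta81}. For $n=2^l$ let $\vp_n=\sum_{j<n}\pm\one_{[j/n,(j+1)/n)}$ with the Rudin--Shapiro signs, for which $\sup_h|\sum_{j<n}\pm e^{ijh}|\le C\sqrt n$ (see \cite{Ru}). Then $\|\wt\vp_n\|_\infty\le Cn^{-1/2}$ and $\int|\wt\vp_n|^2=1/(2\pi)$. The variables $M(\vp_n)$ form a tight family, so their L\'evy measures integrate $1\wedge|y|^2$ uniformly boundedly. But
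\[
 \iint\big(1\wedge|\wt\vp_n(s)x|^2\big)\,\nu(dx)\,ds\ge\frac1{2\pi}\int_{|x|\le\sqrt n/C}x^2\,\nu(dx),
\]
and the claim follows as $n\to\infty$.
\end{proof}

\section{L\'evy Processes without First Moment}
When $\E\|L_1\|=\infty$, Proposition \ref{filter} forces us to give up something. We may either restrict $M$ to smoother integrands, or allow a noise which is not linear in $L$. We carry out both.

\subsection{Representation by Summation}
\begin{Definition}[Summability]
A {\rm window} is a compactly supported function $w=K^\flat$, where $K$ is real, even, continuous and integrable with $\int K=1$. We call $L$ {\rm $w$-summable} if the means
\[
 S^w_\la(t)=M\big(e_t\,w(\cdot/\la)\big),\qquad\la\ge1,\ t\in\R,
\]
exist and have a version such that, almost surely, $\lim_{\la\to\infty}S_\la^w(t)=\ov L_t$ for all $t\in\R$.
\end{Definition}

\begin{Theorem}\label{summ}
Let $L$ be a L\'evy process in $\R^d$ and put $\Lambda(y)=\nu(\|x\|>e^y)$.
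\begin{enumerate}[(i)]
\item Let $w$ be the Riesz window $(1-\mu^2)_+^\delta$ with $\delta>0$, or the Fej\'er window $(1-|\mu|)_+$ with $\delta:=1$. All means $S_\la^w(t)$ exist if and only if $\E\|L_1\|^{1/(1+\delta)}<\infty$, and then $L$ is $w$-summable.
\item $L$ is $w$-summable for some window $w$ if and only if
\begin{equation}\label{log}
 \int_1^\infty\sqrt{\frac{\Lambda(y)}y}\,dy<\infty .
\end{equation}
If \eqref{log} fails, $M(\vp)$ exists for no nonzero scalar $\vp\in L^1(\R)$ with compact support.
\end{enumerate}
\end{Theorem}

We first reformulate \eqref{log}.

\begin{Lemma}\label{seq}
Condition \eqref{log} holds if and only if there are $y_j\ge1$ with
\begin{equation}\label{yj}
 \sum_{j\ge0}\big(2^{-j}y_j+2^j\Lambda(y_j)\big)<\infty .
\end{equation}
The $y_j$ can then be chosen as nondecreasing integers.
\end{Lemma}
\begin{proof}
For a summable nonnegative sequence $(a_j)_{j\ge0}$ put $a_j^*=\sum_{i\ge0}(a_i+2^{-i})2^{-|i-j|/2}$. This is a positive summable majorant whose consecutive ratios lie in $[2^{-1/2},2^{1/2}]$.

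If \eqref{log} holds, $a_l=(2^l\Lambda(2^l))^{1/2}$ is summable. The numbers $r_l=2^l/a_l^*$ have consecutive ratios in $[2^{1/2},2^{3/2}]$. Put $y_j=2^l$ if $r_l\le2^j<r_{l+1}$, and $y_j=1$ for the finitely many remaining $j$. In the first case $2^{-j}y_j\le a_l^*$ and $2^j\Lambda(y_j)\le2^{3/2}a_l^*$. Each $l$ occurs at most twice, so \eqref{yj} holds.

Conversely, let $a_j$ be the $j$-th term in \eqref{yj} and $u_j=2^ja_j^*\ge y_j$. Then $u_j$ increases to infinity and
\[
 \int_{u_j}^{u_{j+1}}\sqrt{\Lambda(y)/y}\,dy\le2\sqrt{u_{j+1}\Lambda(y_j)}\le Ca_j^* .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{summ}]
With $K_\la(s)=\la K(\la s)$, the kernel of $S_\la^w(t)$ is $k^w_{\la,t}(s)=\int_{s-t}^sK_\la(u)\,du$.

\noindent\textbf{Step 1:} We show that $L$ is $w$-summable if, for some $\delta>0$ and some bounded nonincreasing $q$,
\begin{equation}\label{crit}
 |K(s)|\le|s|^{-1-\delta}q(|s|)\qquad\text{and}\qquad\sum_{n\ne0}|n|^{-1-\delta}q(|n|/2)X_n<\infty\quad\text{a.s.}
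\end{equation}
Let $N\ge2|t|+1$ and $\la\ge1$. On $I_n$ with $|n|>N$, the kernel $k^w_{\la,t}$ and its derivative are bounded by $C(1+|t|)\la^{-\delta}|n|^{-1-\delta}q(|n|/2)$. By \eqref{block}, all means exist pathwise on the event where the series converges, and the blocks with $|n|>N$ contribute $O(\la^{-\delta})$. The other blocks contribute \eqref{near} with $L$, $K_\la$ and $k^w_{\la,t}$ in place of $L^\circ$, $D_\la$ and $k_{\la,t}$. Since $K_\la$ is an even approximate identity, this tends to $\ov L_t-\ov L_0$, and $\ov L_0=0$ a.s.

\noindent\textbf{Step 2:} We prove (i). For the Riesz window, $K(s)$ is a multiple of $s^{-\delta-1/2}$ times the Bessel function of order $\delta+\frac12$. So $K(s)=cs^{-1-\delta}\cos(s-\theta_\delta)+O(s^{-2-\delta})$ as $s\to\infty$. For the Fej\'er window $K(s)=(1-\cos s)/(\pi s^2)$. Since
\[
 \sum_{n\ge1}\E\big[1\wedge n^{-1-\delta}X_0\big]\le C\,\E X_0^{1/(1+\delta)},
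\]
the moment condition gives \eqref{crit} with constant $q$.

Conversely, the same formulas show that $|k^w_{1,1}(s)|\ge cs^{-1-\delta}$ for all large $s$ in a periodic set of positive measure. If $S_1^w(1)$ exists, Lemma \ref{id}(ii) and monotonicity give $\int_1^\infty\nu(\|x\|>s^{1+\delta}/c)\,ds<\infty$. This is the moment condition.

\noindent\textbf{Step 3:} Assume \eqref{log} and take nondecreasing integers $y_j$ satisfying \eqref{yj}. Following Ingham \cite{In}, put
\[
 K(s)=c\,\sinc^2(s)\prod_{j\ge0}\sinc(e2^{-j}s)^{2y_j},
\]
with $c$ chosen so that $\int K=1$. Then $K/c$ is the characteristic function of a sum of independent symmetric uniform variables. This sum is bounded by $2+2e\sum_j2^{-j}y_j$, so $K^\flat$ is a window. The first part of \eqref{crit} holds with $\delta=1$, $q=c$ on $[0,1)$ and $q=ce^{-y_j}$ on $[2^j,2^{j+1})$.

By \eqref{yj} and the Borel--Cantelli lemma, for all large $j$ no jump of $L$ in $[-2^{j+2},2^{j+2}]$ has norm greater than $e^{y_j}$. Let $N_n$ count the jumps in $I_n$ of norm greater than one, and let $X_n'$ be defined like $X_n$ after removing these jumps. Then $q(|n|/2)X_n\le c(X_n'+N_n)$ for all large $|n|$. The variables on the right have a common finite mean, so the second part of \eqref{crit} holds too.

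\noindent\textbf{Step 4:} Suppose that $M(\vp)$ exists for a nonzero scalar $\vp$ with compact support. This is the case, with $\vp=e_1w$, if $L$ is $w$-summable. The function $k=\wt\vp$ is entire of exponential type, bounded on $\R$ and not identically zero. Such functions satisfy $\int(1+s^2)^{-1}\log^-|k(s)|\,ds<\infty$ (see \cite[Chapter III]{Koo}). Therefore
\[
 y_j=1+2^{1-j}\int_{2^j}^{2^{j+1}}\log^-|k(s)|\,ds
\]
satisfies $\sum_j2^{-j}y_j<\infty$. By Markov's inequality, $|k|\ge e^{-y_j}$ on at least half of $[2^j,2^{j+1}]$. So Lemma \ref{id}(ii) gives $\sum_j2^j\Lambda(y_j)<\infty$, and \eqref{log} follows from Lemma \ref{seq}.
\end{proof}

\begin{Remark}
\begin{enumerate}[(i)]
\item If $L$ is regularly varying with index $\alpha>0$, it is Riesz summable of every positive order $\delta>1/\alpha-1$. It is Fej\'er summable if $\alpha>\frac12$, and not if $\alpha<\frac12$. For $\alpha>1$, Theorem \ref{main} shows that no summation is needed.
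\item By the Cauchy--Schwarz inequality, \eqref{log} holds if $\int^\infty\Lambda(y)(\log y)^{1+\vep}\,dy<\infty$ for some $\vep>0$. It fails for $\Lambda(y)\sim1/(y\log^2y)$, although then $\E\log^+\|L_1\|<\infty$. So the logarithmic moment which ensures the existence of stationary CARMA processes \cite{BL} is not sufficient here.
\end{enumerate}
\end{Remark}

\subsection{A Nonlinear Representation of Arbitrary L\'evy Processes}
We work on the canonical path space with the measure preserving flow $\theta_t\omega=\omega(t+\cdot)-\omega(t)$, and put $U_tG=G\circ\theta_t$. All random variables below are thus functions of $L$. A \emph{random orthogonal measure} is an $L^2$-valued $\sigma$-additive map $\mathcal N$ on the bounded Borel sets with $\E[\mathcal N(A)\mathcal N(A')^*]=0$ for disjoint $A,A'$.

\begin{Theorem}\label{nonlin}
For every L\'evy process $L$ in $\R^d$ there is a random orthogonal measure $\mathcal N$ with $U_t\mathcal N(A)=\int_Ae^{it\mu}\mathcal N(d\mu)$ such that, for every $t\in\R$,
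\[
 L_t=\Plim_{\la\to\infty}\int_{-\la}^\la e_t(\mu)\,\mathcal N(d\mu)=\Plim_{\la\to\infty}\int_{-\la}^\la e_t(\mu)\Big(1-\frac{|\mu|}\la\Big)\mathcal N(d\mu).
\]
\end{Theorem}

If $\nu$ has bounded support, we take the classical orthogonal measure of $L_t-t\E L_1$ and add $\E[L_1]\delta_0$. So assume from now on that $\nu$ has unbounded support. We adapt the device behind Menshov's representation theorem (see e.g.\ \cite{KO}), by which a change on a small set moves the spectrum to high frequencies.

Write $U_t=\int e^{it\mu}\,\Pi(d\mu)$ on $L^2$ by Stone's theorem, and let these operators act coordinatewise on vectors. Since the flow is mixing, $\Pi$ has no atom outside zero. For $K\in L^1(\R)$ put
\[
 T_K=\int K(s)U_s\,ds=\int K^\flat\,d\Pi,\qquad\Pi_\la=\Pi([-\la,\la]),\qquad\sigma_\la=\int(1-|\mu|/\la)_+\,\Pi(d\mu).
\]
The Fej\'er kernel is a probability density, so $\sigma_\la$ is a contraction in $L^1$ and $L^\infty$. For $G\in L^2$ we also have
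\begin{equation}\label{weak}
 \PP(\|\Pi_\la G\|>r)\le C\|G\|_{L^1}/r,\qquad\la,r>0 .
\end{equation}
Indeed, convolution with $K=D_\la\one_{[-R,R]}$ is a combination of two modulated truncated Hilbert transforms, so it is of weak type $(1,1)$ uniformly in $\la$ and $R$. Calder\'on's transference principle \cite{Ca} gives the same bound for $T_K$, and $T_KG\to\Pi_\la G$ in $L^2$ as $R\to\infty$.

\begin{Lemma}\label{push}
Let $Y$ be a bounded random vector, $a>0$ and $\vep\in(0,1)$. There are $b>a$ and a bounded $G$ such that
\[
 \Pi_aG=0,\qquad\Pi_bG=G,\qquad\|G\|_{L^1}\le2\|Y\|_{L^\infty}+\vep,\qquad\PP(\|G-Y\|>\vep)\le2\vep .
\]
\end{Lemma}
\begin{proof}
Let $\tau$ be the time elapsed at zero since the last jump of norm greater than one. It is exponentially distributed. Let $\chi$ be the $1$-periodic extension of $\vep^{-1}\one_{[0,\vep)}$ and $Y^{(n)}=(1-\chi(n\tau))Y$. As $n\to\infty$ we have $\E\chi(n\tau)\to1$ and $\PP(\chi(n\tau)\ne0)\to\vep$. Hence $\limsup\|Y^{(n)}\|_{L^1}\le2\|Y\|_{L^\infty}$ and $\limsup\PP(Y^{(n)}\ne Y)\le\vep$.

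Choose $K\in L^1(\R)$ with $K^\flat=1$ on $[-a,a]$. Between consecutive jumps of norm greater than one, $s\mapsto\tau(\theta_s\omega)$ is affine with slope one. Since $1-\chi$ has mean zero over a period, the Riemann--Lebesgue lemma for periodic functions gives $T_KY^{(n)}\to0$ boundedly and a.s. Now take $G=\sigma_b(Y^{(n)}-T_KY^{(n)})$, with first $n$ and then $b$ sufficiently large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonlin}]
Let $s_n\le0$ be the time of the last jump of norm greater than $n$ up to zero, and $Y_n'=-L_{s_n}$. Then $(U_t-1)Y_n'=L_t$ unless such a jump occurs between $0$ and $t$. By truncating $Y_n'$ at sufficiently high levels we obtain bounded $Y_n$ with
\begin{equation}\label{cob}
 (U_t-1)Y_n\to L_t\quad\text{in probability, for every }t .
\end{equation}

We construct bounded $G_1,G_2,\ldots$, with partial sums $P_k$ and $P_0=0$, in stages. Suppose that $G_1,\ldots,G_l$ were built in the first $n-1$ stages. Choose an integer $m\ge2$ such that $Y=(Y_n-P_l)/m$ satisfies $\|Y\|_{L^\infty}\le1/n$. Apply Lemma \ref{push} to this $Y$ with $\vep=1/(nm)$, $m$ times in succession. This yields $G_{k+1}$, $a_{k+1}$ and $b_{k+1}$ for $l\le k<l+m$. Each time we take $a_{k+1}$ greater than $k$ and all earlier $b_j$, and so large that
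\begin{equation}\label{lac}
 \|\sigma_\la P_k-P_k\|_{L^1}\le1/n\quad\text{for }\la\ge a_{k+1}.
\end{equation}
The terms of stage $n$ have $L^1$-norm at most $3/n$. Moreover, for $0\le j\le m$,
\[
 \PP\Big(\big\|P_{l+j}-(1-\tfrac jm)P_l-\tfrac jmY_n\big\|>\tfrac1n\Big)\le\frac2n .
\]
The case $j=m$ in the preceding stage shows that $P_l-Y_{n-1}\to0$ in probability. So every partial sum in stage $n$ is a convex combination of $Y_{n-1}$ and $Y_n$, up to an error which tends to zero in probability uniformly in $j$. By \eqref{cob}, $(U_t-1)P_k\to L_t$ in probability.

Define $\mathcal N(A)=\sum_k\int_Ai\mu\,\Pi(d\mu)G_k$. For bounded $A$ this is a finite sum, so $\mathcal N$ is a random orthogonal measure with the stated behavior under $U_t$. For $a_{k+1}\le\la<a_{k+2}$, the two integrals in the theorem equal
\[
 (U_t-1)(P_k+\Pi_\la G_{k+1})\qquad\text{and}\qquad(U_t-1)(\sigma_\la P_k+\sigma_\la G_{k+1}).
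\]
Since $\|G_{k+1}\|_{L^1}\to0$, both tend to $L_t$ in probability by \eqref{weak} and \eqref{lac}.
\end{proof}

\begin{Remark}
The measure $\mathcal N$ is square integrable, so, unlike the content of \cite{FS}, it does not inherit heavy tails from $L$. By Theorem \ref{main}, no locally bounded integrator gives unweighted convergence for all $t$ simultaneously unless $\E\Psi(\|L_1\|)<\infty$.
\end{Remark}

\section{Application to MCARMA Processes}
Let $P(z)=z^p\mathrm I_d+A_1z^{p-1}+\dots+A_p$ and $Q(z)=B_0z^q+\dots+B_q$ have real $d\times d$ coefficients, where $p>q$ and $\det P$ has no zero on the imaginary axis. Put $g(\mu)=P(i\mu)^{-1}Q(i\mu)$. By \cite[Lemma 4.2]{FS} we have $g(\mu)=\int e^{-i\mu s}h(s)\,ds$, where on each half-line $h$ is a decaying exponential polynomial. The MCARMA process is the moving average $Y_t=\int h(t-s)\,L(ds)$. If $\E\|L_1\|<\infty$, then $L_s=O(1+|s|)$ a.s., and partial integration gives the c\`adl\`ag version $Y_t=\int dh(v)\,L_{t-v}$.

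\begin{Corollary}
\begin{enumerate}[(i)]
\item If $\E\|L_1\|<\infty$, then
\[
 Y_t=\Plim_{\la\to\infty}\int_{-\la}^\la e^{it\mu}P(i\mu)^{-1}Q(i\mu)\,M(d\mu),\qquad t\in\R .
\]
If $\det Q\not\equiv0$, the first moment is also necessary for the content $A\mapsto M(g\one_A)$ to exist.
\item If $\E\Psi(\|L_1\|)<\infty$, then almost surely $\ov Y_t=\lim_{\la\to\infty}\int_{-\la}^\la e^{it\mu}g(\mu)\,dZ(\mu)$ for all $t\in\R$.
\end{enumerate}
\end{Corollary}
\begin{proof}
The entries of $f=h(t-\cdot)$ belong to $\mathscr V$, and $f^\flat(\mu)=e^{it\mu}g(\mu)$. So (i) follows from Theorem \ref{inprob} and Proposition \ref{filter}. Moreover $f^\flat=\int dh(v)\,e_{t-v}$, whence
\[
 \int_{-\la}^\la f^\flat\,dZ=\int dh(v)\int_{-\la}^\la e_{t-v}\,dZ .
\]
By Theorem \ref{main}, \eqref{dom} and dominated convergence, this tends to $\int dh(v)\,\ov L_{t-v}=\ov Y_t$.
\end{proof}

\appendix
\section{Fourier Integrals and Random Fourier Series}
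The first lemma is the classical extension of Jordan's test to finite $p$-variation (cf.\ \cite{Yo}).

\begin{Lemma}\label{young}
If $g:\R\to\R$ has compact support and $V_3(g)<\infty$, then $|D_\la*g(t)|\le CV_3(g)$ with an absolute constant, and $D_\la*g(t)\to\ov g(t)$ for all $t$.
\end{Lemma}
\begin{proof}
It suffices to treat $t=0$ and the positive half-line. We have
\[
 \int_0^\infty g(s)D_\la(s)\,ds=\frac1\pi\int_0^\pi\sin x\sum_{j\ge0}(-1)^j\frac{g((x+j\pi)/\la)}{x+j\pi}\,dx .
\]
Pair the terms $j=2i-1$ and $j=2i$, and use H\"older's inequality and $\sup|g|\le V_4(g)$. This bounds the integral by $CV_4(g)\le CV_3(g)$. For $g_\vep=(g-g(0+))\one_{(0,\vep]}$ we have $V_4(g_\vep)^4\le2\sup|g_\vep|\,V_3(g_\vep)^3\to0$ as $\vep\to0$. Finally, $\int_0^\infty(g-g_\vep)D_\la\to g(0+)/2$ by the Riemann--Lebesgue lemma.
\end{proof}

The next lemma adapts Riemann's uniqueness theory (see \cite[Chapters IX and XVI]{Zy}) to the kernel $e_t$.

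\begin{Lemma}\label{riemann}
Let $z:\R\to\CC$ be locally bounded and measurable. Suppose that $R_\la(t)=\int_{-\la}^\la e_t\,dz$ converges for every $t$ to a locally bounded function $g(t)$. Then $z(\mu)=O(1+\mu^2)$, and
\[
 \int\psi'(s)g(s)\,ds=\int(\psi^\flat)'(\mu)z(\mu)\,d\mu\qquad\text{for all }\psi\in C_c^\infty(\R).
\]
\end{Lemma}
\begin{proof}
$R_\la(t)$ is continuous in $t$, and bounded in $\la\ge0$ for each $t$. By Baire's theorem there is a nondegenerate compact interval $E\subset(0,\infty)$ on which $R_\la(\pm t)$ is uniformly bounded. Taking sums and differences, we see that $\int_0^\la\mu^{-1}p(t\mu)\,dy(\mu)$ is uniformly bounded for $t\in E$ in each of the cases
\[
 p=\sin,\quad y(\mu)=z(\mu)-z(-\mu),\qquad\text{and}\qquad p=1-\cos,\quad y(\mu)=z(\mu)+z(-\mu).
\]
For $\mu\ge1$ the function $q(\mu)=\int_Ep(t\mu)^2\,dt$ is bounded away from zero and has bounded derivative. For $1\le u\le v\le u+1$, partial integration therefore gives
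\[
 y(v)-y(u)=\int_E\int_u^v\frac{\mu\,p(t\mu)}{q(\mu)}\cdot\frac{p(t\mu)}\mu\,dy(\mu)\,dt=O(u).
\]
So the oscillation of $z$ on $[u,u+1]$ is $O(1+|u|)$ for all $u\in\R$, and the growth bound follows.

Let $\chi\in C_c^\infty(\R)$ equal one near zero, and put
\[
 F(t)=\int\frac{e^{it\mu}-\chi(\mu)\big(1+it\mu+\frac12(it\mu)^2\big)}{(i\mu)^3}\,dz(\mu).
\]
The interval $[n,n+1]$ contributes $O(n^{-2})$, locally uniformly in $t$. Hence $F$ is continuous, and its third distributional derivative satisfies $\langle F''',\psi\rangle=\int\psi^\flat\,dz$. It remains to prove $F'''=g'$.

Fix $a\in\R$, and let $F_a=F(\cdot+a)-F$ and $r(x)=\sinc^2(x/2)$. For $h>0$,
\begin{align*}
 \frac{F_a(t+h)-2F_a(t)+F_a(t-h)}{h^2}&=\int r(h\mu)\big(e_{t+a}(\mu)-e_t(\mu)\big)\,dz(\mu)\\
 &=-\int_0^\infty\big(R_{x/h}(t+a)-R_{x/h}(t)\big)r'(x)\,dx .
\end{align*}
Since $r'$ is integrable, this tends to $g(t+a)-g(t)$ as $h\to0$, for every $t$. By Schwarz's lemma, a continuous real function with nonnegative second symmetric derivative is convex. Applied to $Ct^2\pm\mathrm{Re}\,F_a$ and $Ct^2\pm\mathrm{Im}\,F_a$, this shows that the difference quotients are locally uniformly bounded for $h\le1$. Thus $F_a''=g(\cdot+a)-g$ as distributions. So $F''-g$ is invariant under all translations and is therefore constant.
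\end{proof}

We use the following standard facts on independent random elements $\xi_n$ of a separable Banach space (see \cite[Chapters 2, 4 and 6]{LT}). Convergence of $\sum\xi_n$ in probability implies a.s.\ convergence (It\^o--Nisio). For centered $\xi_n$ and independent random signs $\vep_n$ one has $\E\|\sum\xi_n\|\le2\E\|\sum\vep_n\xi_n\|$ (symmetrization). For symmetric $\xi_n$ and complex $|c_n|\le1$ one has $\E\|\sum c_n\xi_n\|\le2\E\|\sum\xi_n\|$ (contraction principle). If the $\xi_n$ are symmetric and $\E\sup_n\|\xi_n\|<\infty$, then boundedness or convergence of the partial sums in probability implies the same in mean (Hoffmann-J\o rgensen).

\begin{Theorem}\label{rfs}
Let $(\xi_n)_{n\ge1}$ be independent symmetric real random variables.
\begin{enumerate}[(i)]
\item {\rm(Billard, see \cite[Chapter 5]{Ka})} If the partial sums of $\sum\xi_ne^{inh}$ are a.s.\ uniformly bounded, then the series converges uniformly a.s.
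\item {\rm(Talagrand \cite{Ta95})} If the $\xi_n$ are identically distributed, $\sum n^{-1}\xi_ne^{inh}$ converges uniformly a.s.\ if and only if $\E\Psi(|\xi_1|)<\infty$.
\item {\rm(Marcus and Pisier \cite{MP}, see also \cite[Chapter 13]{LT})} For independent standard complex Gaussian $\gamma_n$, independent random signs $\vep_n$ and finitely many scalars $a_n$,
\[
 \E\sup_h\Big|\sum\gamma_na_ne^{inh}\Big|\le C\,\E\sup_h\Big|\sum\vep_na_ne^{inh}\Big| .
\]
\end{enumerate}
\end{Theorem}
Symmetry matters here, since (i) fails for merely centered coefficients \cite{CC}. We pass to vector coefficients by a Gaussian comparison as in Chevet's inequality.

\begin{Lemma}\label{hilb}
For finitely many vectors $x_n$ in a complex Hilbert space with $\|x_n\|\le a_n$,
\[
 \E\sup_h\Big\|\sum\vep_nx_ne^{inh}\Big\|\le C\,\E\sup_h\Big|\sum\vep_na_ne^{inh}\Big| .
\]
\end{Lemma}
\begin{proof}
By Jensen's inequality we may replace $\vep_n$ on the left by $\gamma_n$, at the cost of a constant. Let $(\gamma_n')$ be an independent copy of $(\gamma_n)$. Consider the Gaussian processes
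\[
 \mathrm{Re}\sum\gamma_ne^{inh}\langle x_n,y\rangle\qquad\text{and}\qquad\sqrt2\,\mathrm{Re}\sum\gamma_na_ne^{inh}+\sqrt2\,\mathrm{Re}\sum\gamma_n'\langle x_n,y\rangle,
\]
indexed by $h$ and $\|y\|\le1$. The increments of the first have variances no larger than those of the second. By the Sudakov--Fernique inequality,
\[
 \E\sup_h\Big\|\sum\gamma_nx_ne^{inh}\Big\|\le\sqrt2\,\E\sup_h\Big|\sum\gamma_na_ne^{inh}\Big|+C\Big(\sum a_n^2\Big)^{1/2}.
\]
Apply Theorem \ref{rfs}(iii) to the first term and Parseval's identity to the second.
\end{proof}

\end{document}
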